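\documentclass[12pt,reqno]{amsart}
\usepackage[text={400pt,660pt},centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Random walk on the fast interchange process]
{A short proof of the velocity estimate for a random walk on the fast
interchange process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a random walk on $\Z^d$, $d\geq1$, whose transition probabilities are
carried by the particles of an interchange process of rate $\gamma$. Salvi and
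Simenhaus showed by renormalization that, if the annealed drift is non-zero and
$\gamma$ is large, the empirical velocity of the walk is eventually close to that
drift. We give a short and self-contained proof, based on one telescoping sum and
one moment bound. It needs no assumption on the drift, and it bounds the error by
$C\gamma^{-d/4}$, where $C$ depends only on the dimension.

\bigskip
\noindent\emph{AMS subject classification (2020 MSC)}: 60K37, 82C22, 60F15.
\end{abstract}

\maketitle

\section{Introduction, model and result}

Place on every site of $\Z^d$ a particle labelled by a probability vector on the
$2d$ lattice directions, the labels being i.i.d., and let each pair of neighboring
particles trade places at rate $\gamma$. At integer times a walker reads the label
under its feet and uses it to choose its next step. For $\gamma=+\infty$ every
label it reads is new, and its velocity is the mean drift $v$ of a label. The
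question is whether the velocity remains near $v$ when $\gamma$ is large but
finite. The obstacle is that the dynamics is conservative: regions of atypical
composition occur at all sizes, and the large ones last for a long time.

\smallskip
For the one-dimensional exclusion process, Huveneers and Simenhaus \cite{HS15}
proved that, when $v\neq0$ and $\gamma$ is large, the walk has a non-zero speed of
the same sign as $v$. Salvi and Simenhaus \cite[Theorem 1]{SS18} treated the
interchange process in every dimension and showed, again for $v\neq 0$, that the
empirical velocity is eventually within any prescribed distance of $v$ if $\gamma$
is large enough. Both proofs use renormalization. A different multiscale scheme,
due to Kesten and Sidoravicius \cite{KS03}, was adapted to the exclusion process by
dos Santos \cite{dS14}. In dimension one, with two kinds of sites, monotonicity in
the density has since led to non-perturbative results on the speed
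\cite{HKT20,CKR24,CP26}; the last two of these works compare finite-range
approximations of the environment at different time scales. Such monotonicity is
not available for the general model, for which we know of no proof other than that
of \cite{SS18}.

\smallskip
In this note we reprove the theorem of \cite{SS18}, with three gains:
\begin{itemize}
\item[(i)] The argument is much shorter. It has no induction on scales, no good
and bad sites, no discretization of the labels and no local limit theorem;
\item[(ii)] The case $v=0$ is included;
\item[(iii)] The error is an explicit power of $\gamma$, uniformly in the law of
the labels.
\end{itemize}
The underlying mechanism is the one identified in \cite{HS15,SS18}: local averages
of the environment concentrate around a solution of the heat equation, while the
walker has bounded speed. The tools with which we exploit it are classical.
Telescoping conditional expectations is the method of mixingale theory
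\cite{McL75}, taking a union bound at each dyadic scale is chaining, and the
exponential martingale of Section \ref{sec:env} is a standard device for particle
systems \cite{KL99}. Our last step is the usual proof of the strong law for weakly
correlated variables, see \cite{Lyo88}. What we contribute is the decomposition
\eqref{eq:telescope}, which allows these tools to replace the renormalization.

\subsection{Notation, model and main result}
Let $\N:=\{0,1,\dots\}$, let $\|\cdot\|$ be the Euclidean norm, and let
$\mathcal S$ be the set of probability vectors $s=(s_e)$ indexed by the $2d$ unit
vectors $e$ of $\Z^d$. Fix any probability measure $\mu$ on $\mathcal S$ and set
\[
D(s):=\sum_e s_e\,e,\qquad v:=\E_\mu[D].
\]
The environment $(\eta(t))_{t\geq0}$ takes values in $\mathcal S^{\Z^d}$. Every
edge $b=\{y,z\}$ of $\Z^d$ has its own Poisson clock of rate $\gamma>0$, at whose
rings the labels at $y$ and $z$ are exchanged. Writing $\eta^b$ for the
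configuration $\eta$ after this exchange, the generator is
\[
\mathcal Lf(\eta)=\gamma\sum_b\big(f(\eta^b)-f(\eta)\big),
\]
where the sum runs over unoriented edges. We write $\P^\eta$ and $\E^\eta$ for
the law and expectation of this process started from $\eta$. Since $\eta(t)$ is a
rearrangement of $\eta(0)$ by an independent random bijection, the product measure
$\pi:=\mu^{\otimes\Z^d}$ is invariant.

Given the environment, the walk $(X_n)_{n\in\N}$ is the Markov chain with $X_0=0$
whose step $X_{n+1}-X_n$ has law $\eta_{X_n}(n)$. We denote by $P$ and $E$ the
joint law and expectation when $\eta(0)$ has law $\pi$.

\begin{theorem}\label{thm:main}
There is a constant $C_d\in(0,\infty)$, depending only on $d$, such that for every
$\mu$ and every $\gamma>0$,
\[
\limsup_{n\to\infty}\Big\|\frac{X_n}{n}-v\Big\|\leq C_d\,\gamma^{-d/4}
\qquad P\text{-a.s.}
\]
In particular, if $\varepsilon>0$ and
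$\gamma\geq\gamma(\varepsilon):=(2C_d/\varepsilon)^{4/d}$, then $P$-a.s.\ we have
$\|X_n/n-v\|<\varepsilon$ for all large $n$.
\end{theorem}

For $v\neq0$, the second assertion is \cite[Theorem 1]{SS18}. As in that paper, no
ellipticity is assumed, and the convergence of $X_n/n$ is not asserted. We do not
claim that the exponent $d/4$ is optimal.

\subsection{Outline of the paper}
Section \ref{sec:env} contains the one estimate that we need on the interchange
process, Proposition \ref{prop:moment}. In Section \ref{sec:proof} we split each
step of the walk into contributions from dyadic time scales (Lemma
\ref{lem:telescope}), bound each contribution (Lemma \ref{lem:scale}) and deduce
Theorem \ref{thm:main}. The Appendix recalls an elementary heat kernel bound.

\section{An auxiliary result on the environment dynamics}\label{sec:env}

From now on we fix a unit vector $w\in\R^d$ and put
\[
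g(s):=\langle D(s)-v,w\rangle,\qquad s\in\mathcal S.
\]
Then $\E_\mu[g]=0$. Since $\|D(s)\|\leq1$, the values of $g$ lie in an interval of
length $2$, and $|g|\leq2$.

Let $p_t(x)$ be the heat kernel of $\gamma\Delta$, where
$\Delta a(y):=\sum_{z\sim y}(a(z)-a(y))$. It satisfies (see the Appendix)
\begin{equation}\label{eq:heat}
\sum_x p_t(x)^2\leq\max_x p_t(x)\leq(\gamma t)^{-d/2}.
\end{equation}
For $t>0$, $\eta\in\mathcal S^{\Z^d}$ and $x\in\Z^d$ we define the local average
\[
H_t(\eta,x):=\sum_{y\in\Z^d}p_t(x-y)\,g(\eta_y).
\]
Followed backwards through the clocks, the particle found at $x$ at time $t$
performs a random walk with generator $\gamma\Delta$. Hence
\begin{equation}\label{eq:duality}
\E^\eta\big[g(\eta_x(t))\big]=H_t(\eta,x).
\end{equation}
In words, $H_t(\eta,x)$ is the forecast, made $t$ units of time in advance, of the
centered drift at $x$. The next proposition says that a forecast made $2r$ units
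in advance changes little when it is revised halfway, whatever the initial
configuration.

\begin{proposition}\label{prop:moment}
There is a numerical constant $K$ such that, for all $\eta\in\mathcal S^{\Z^d}$,
$x\in\Z^d$ and $r>0$,
\[
\E^\eta\Big[\big(H_r(\eta(r),x)-H_{2r}(\eta,x)\big)^8\Big]
\leq K\,(\gamma r)^{-2d}.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:moment}}
Let $\kappa:=\max_y p_r(y)\leq1$. For $t\in[0,r]$ and $\zeta\in\mathcal S^{\Z^d}$
set
\[
a_t(y):=p_{2r-t}(x-y),\qquad
W(t,\zeta):=\sum_y a_t(y)g(\zeta_y),\qquad
q(t):=\sum_y a_t(y)^2 .
\]
The variable to be estimated is $Z:=W(r,\eta(r))-W(0,\eta)$. As
$p_{2r-t}=p_{r-t}*p_r$, we have $0\leq a_t\leq\kappa$, and so
$0\leq q(t)\leq\kappa$.

An exchange across the edge $b=\{y,z\}$ changes $W$ by
\[
J_b:=W(t,\zeta^b)-W(t,\zeta)
=-\big(a_t(y)-a_t(z)\big)\big(g(\zeta_y)-g(\zeta_z)\big).
\]
Since $\partial_ta_t=-\gamma\Delta a_t$, summation by parts gives
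\[
\partial_tW=-\gamma\sum_bJ_b,\qquad
q'(t)=2\gamma\sum_{\{y,z\}}\big(a_t(y)-a_t(z)\big)^2 .
\]
Take $\lambda=\pm1/(2\sqrt\kappa)$, so that
$|\lambda J_b|\leq|a_t(y)-a_t(z)|/\sqrt\kappa\leq1$. Using
${\rm e}^u-1-u\leq u^2$ for $|u|\leq1$, we get
\[
(\partial_t+\mathcal L)\,{\rm e}^{\lambda W}
={\rm e}^{\lambda W}\,\gamma\sum_b\big({\rm e}^{\lambda J_b}-1-\lambda J_b\big)
\leq\frac{q'(t)}{2\kappa}\,{\rm e}^{\lambda W}.
\]
By Dynkin's formula, the function
\[
t\longmapsto\E^\eta\Big[\exp\Big(\lambda W(t,\eta(t))-\frac{q(t)}{2\kappa}\Big)\Big]
\]
is therefore non-increasing. (Dynkin's formula holds when the sum defining $W$ is
restricted to a finite box. It extends to $W$ by dominated convergence, because
$\sum_ya_t(y)=1$ and $\sum_y|\partial_ta_t(y)|\leq4d\gamma$.)

Comparing $t=r$ with $t=0$ gives $\E^\eta[{\rm e}^{\lambda Z}]\leq{\rm e}^{1/2}$
for both signs of $\lambda$. Since $u^8\leq8!\cosh u$, it follows that
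$\E^\eta[Z^8]\leq2^8\,8!\,{\rm e}^{1/2}\kappa^4$. Finally,
$\kappa^4\leq(\gamma r)^{-2d}$ by \eqref{eq:heat}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

For $n\in\N$, let $\xi_n:=\langle X_{n+1}-X_n-v,w\rangle$ be the centered step of
the walk in direction $w$; note that $|\xi_n|\leq2$. Theorem \ref{thm:main}
follows, with $C_d=\sqrt d\,c_d$, by applying the next proposition to each
coordinate direction.

\begin{proposition}\label{prop:projection}
There is a constant $c_d\in(0,\infty)$, depending only on $d$, such that
\[
\limsup_{N\to\infty}\Big|\frac1N\sum_{n=0}^{N-1}\xi_n\Big|\leq c_d\,\gamma^{-d/4}
\qquad P\text{-a.s.}
\]
\end{proposition}

The proof is completed in Subsection \ref{sec:end}. It is convenient to allow
negative times. We extend the stationary Markov chain $(\eta(n))_{n\in\N}$ to all
$n\in\Z$, and we set $X_n:=0$ for $n\leq0$. Let $(U_n)_{n\in\Z}$ be i.i.d.\ uniform
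variables on $[0,1]$, independent of the environment. For $n\geq0$ we use $U_n$ to
sample the step $X_{n+1}-X_n$ from $\eta_{X_n}(n)$. With
\[
\F_n:=\sigma\big(\eta(k),U_k:\ k\leq n\big),
\]
the following hold for all $m,n\in\Z$:
\begin{itemize}
\item[(a)] $X_{n+1}$ is $\F_n$-measurable, and $\|X_n-X_m\|\leq|n-m|$;
\item[(b)] given $\F_n$, the sequence $(\eta(n+k))_{k\in\N}$ is distributed as
under $\P^{\eta(n)}$.
\end{itemize}

\subsection{Outline of the proof}
We look at the successive forecasts, made $\dots,8,4,2,1$ units of time in advance,
of the centered drift at the space-time point $(X_n,n)$. Very early forecasts are
close to $0$, and the last one is the conditional mean of $\xi_n$. Thus this mean
is the sum of all the revisions. At a fixed site, the revision made between times
$n-2r$ and $n-r$ has size at most of order $(\gamma r)^{-d/4}$. The site $X_n$ is
not fixed, and it depends on the environment. However, at time $n-2r$ it is already
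known to be one of $O(r^d)$ candidates, and with an eighth moment this uncertainty
costs only a factor $r^{d/8}$. The resulting bounds are summable over dyadic $r$.

\subsection{Decomposition into scales}
Below, $r$ always ranges over $\{1,2,4,8,\dots\}$. For $n\in\N$ we define
\[
u_r(n):=H_r(\eta(n-r),X_n),\qquad Y_r(n):=u_r(n)-u_{2r}(n),
\]
and $M_n:=\xi_n-u_1(n)$.

\begin{lemma}\label{lem:telescope}
For every $n\in\N$ we have $E[M_n\,|\,\F_{n-1}]=0$ and
\begin{equation}\label{eq:telescope}
\xi_n=M_n+\sum_rY_r(n),
\end{equation}
where the series converges in $L^2(P)$.
\end{lemma}

\begin{proof}
Given $\F_{n-1}$ and $\eta(n)$, the mean of $\xi_n$ is $g(\eta_{X_n}(n))$. As
$X_n$ is $\F_{n-1}$-measurable, (b) and \eqref{eq:duality} give
$E[\xi_n\,|\,\F_{n-1}]=u_1(n)$. This is the first claim.

The series telescopes, so it remains to show that $u_r(n)\to0$ in $L^2(P)$ as
$r\to\infty$, with $n$ fixed. The variables $g(\eta_y(n-r))$, $y\in\Z^d$, are
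independent, centered and bounded by $2$. Hence, by \eqref{eq:heat},
\[
E\big[u_r(n)^2\big]\leq\sum_{\|x\|\leq n}E\big[H_r(\eta(n-r),x)^2\big]
\leq4(2n+1)^d(\gamma r)^{-d/2}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:scale}
For every $n\in\N$ and every $r$, almost surely,
\[
E\big[\,|Y_r(n)|\ \big|\ \F_{n-2r}\big]\leq\delta_r
:=(5^dK)^{1/8}\,\gamma^{-d/4}\,r^{-d/8}.
\]
\end{lemma}

\begin{proof}
By (a), the set $\Lambda:=\{x\in\Z^d:\|x-X_{n-2r}\|\leq2r\}$ is determined by
$\F_{n-2r}$ and contains $X_n$. In particular,
\[
Y_r(n)^8\leq\sum_{x\in\Lambda}\big(H_r(\eta(n-r),x)-H_{2r}(\eta(n-2r),x)\big)^8 .
\]
There are at most $(5r)^d$ terms. By (b) and Proposition \ref{prop:moment}, each of
them has conditional mean at most $K(\gamma r)^{-2d}$ given $\F_{n-2r}$. Therefore
\[
E\big[Y_r(n)^8\,\big|\,\F_{n-2r}\big]\leq5^dK\gamma^{-2d}r^{-d}=\delta_r^8,
\]
and Jensen's inequality concludes the proof.
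\end{proof}

\subsection{Proof of Proposition \ref{prop:projection}}\label{sec:end}
We write $\xi_n=A_n+R_n$, where
\[
A_n:=\sum_rE\big[Y_r(n)\,\big|\,\F_{n-2r}\big].
\]
By Lemma \ref{lem:scale}, almost surely,
\[
|A_n|\leq\delta:=\sum_r\delta_r=c_d\,\gamma^{-d/4},
\qquad\text{with }c_d:=\frac{(5^dK)^{1/8}}{1-2^{-d/8}} .
\]
It thus suffices to prove that $S_N:=R_0+\dots+R_{N-1}$ satisfies $S_N/N\to0$
almost surely.

Each $R_n$ is $\F_n$-measurable and bounded by $2+\delta$. Moreover, by
\eqref{eq:telescope},
\[
R_n=M_n+\sum_r\Big(Y_r(n)-E\big[Y_r(n)\,\big|\,\F_{n-2r}\big]\Big),
\]
with convergence in $L^2(P)$. Let $0\leq m<n$. Multiply this identity by $R_m$ and
take expectations. The term $M_n$ contributes $0$. So does every scale $r$ with
$2r\leq n-m$, because $R_m$ is then $\F_{n-2r}$-measurable. Applying Lemma
\ref{lem:scale} to the other scales, we obtain
\[
\big|E[R_mR_n]\big|\leq(2+\delta)\sum_{r:\,2r>n-m}2\delta_r\leq C\,(n-m)^{-1/8}.
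\]
Here and below, $C$ denotes finite constants depending only on $d$ and $\gamma$.
Summing over $m$ and $n$ gives $E[(S_N/N)^2]\leq CN^{-1/8}$.

Along $N_j:=j^9$ these bounds are summable, so $S_{N_j}/N_j\to0$ almost surely.
For $N_j\leq N<N_{j+1}$ we have
\[
\frac{|S_N|}{N}\leq\frac{|S_{N_j}|}{N_j}+(2+\delta)\,\frac{N_{j+1}-N_j}{N_j},
\]
and the right-hand side tends to $0$ almost surely. This proves Proposition
\ref{prop:projection}, and with it Theorem \ref{thm:main}. \qed

\appendix
\section{}

\subsection{Proof of (\ref{eq:heat})}
The first inequality holds because $p_t$ is a probability vector. For the second,
the $d$ coordinates of the walk generated by $\gamma\Delta$ are independent, each
with characteristic function ${\rm e}^{-2\gamma t(1-\cos\theta)}$ at time $t$.
Since $1-\cos\theta\geq2\theta^2/\pi^2$ on $[-\pi,\pi]$, Fourier inversion bounds
the probability that a coordinate takes any given value by
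\[
\frac1{2\pi}\int_\R{\rm e}^{-4\gamma t\theta^2/\pi^2}\,{\rm d}\theta
=\frac{\sqrt\pi}{4\sqrt{\gamma t}}\leq(\gamma t)^{-1/2}.
\]
Taking the product over the coordinates gives the claim. \qed

\end{document}
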